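\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\Hp}{\mathbb H}
\newcommand{\Fc}{\mathscr F}
\newcommand{\Le}{\mathcal L}
\newcommand{\fl}{\operatorname{fl}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Directed harmonic currents near arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Fc$ be a holomorphic foliation by curves near $0\in\C^n$, with an arbitrary singularity at $0$. We give an exact formula for the Lelong number at $0$ of a positive $dd^c$-closed current directed by $\Fc$. It shows that this number vanishes if and only if the current gives no mass to the union of the leaves on which $-\log\|z\|$ has a positive harmonic minorant. We determine these leaves for every non-degenerate singularity, linearizable or not, and for every singularity which blow-ups reduce to non-degenerate ones. An example in $\C^3$ shows that in general they cannot be described by separatrices, even multivalued ones. We also deduce a vanishing theorem on compact complex manifolds.
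\end{abstract}

\noindent{\bf Classification AMS 2020:} Primary: 37F75, 32U25; Secondary: 32S65, 32U40.

\section{Introduction}

At a regular point of a holomorphic foliation by curves, a directed harmonic current has positive Lelong number exactly when it charges the leaf through that point. At singular points the basic result is the following one, whose proof builds on integral formulas of Forn\ae ss and Sibony \cite{FS10}.

\begin{theorem}[Nguy\^en, \cite{N1} for $n=2$ and \cite{N2} in general]\label{T:N}
Let $\Fc$ be the foliation of the unit polydisc defined by $\sum_{j=1}^n\lambda_jz_j\,\partial/\partial z_j$, where the $\lambda_j$ are nonzero and some ratio $\lambda_j/\lambda_k$ is not real. A directed harmonic current with no mass on the coordinate hyperplanes has zero Lelong number at $0$.
\end{theorem}

Dinh and Wu \cite{DW} showed that no rate of decay can be added to this statement. Chen \cite{C1} studied linear fields in $\C^2$ with a real ratio of eigenvalues. For nonzero currents with no mass on the axes, he found that the Lelong number is positive if the ratio is positive, and zero if it is a negative rational number. He treated negative irrational ratios under a periodicity assumption on the current. These works all use an explicit parametrization of the leaves of a linear field. Our purpose is to decide when the Lelong number vanishes, in every dimension and with no assumption on the singularity.

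Let $\B$ be the unit ball of $\C^n$, $n\ge2$. Let $Z\not\equiv0$ be a holomorphic vector field near $\overline\B$ whose zero set $E$ contains $0$. The set $E$ may have positive dimension. Let $\Fc$ be the foliation of $\B\setminus E$ defined by $Z$. The function
$$u(z):=-\log\|z\|$$
is positive and superharmonic on the leaves. Let $g\ge0$ be the function whose restriction to each leaf is the \emph{greatest harmonic minorant} of $u$ on that leaf, and put
$$N:=\{g>0\}.$$
This set is a union of leaves. We normalize the Lelong number $\Le(T,0)$ so that it equals $1$ for a line through $0$, and we put $dd^c=\frac i\pi\partial\bar\partial$.

\begin{theorem}[Main Theorem]\label{T:main}
Let $T$ be a harmonic current directed by $\Fc$ which is $dd^c$-closed across $E$. Then for every $t>0$,
\begin{equation}\label{e:main}
\Le(T,0)=\frac1t\int_{\{0<g<t\}}T\wedge dg\wedge d^cg,
\end{equation}
the derivatives being taken along the leaves. In particular, $\Le(T,0)=0$ if and only if $T$ gives no mass to $N$. Moreover, every leaf in $N$ carries, in some neighborhood of $0$, such a current with positive Lelong number.
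\end{theorem}

Closedness across $E$ is automatic for currents on a compact manifold with finitely many singular points. If $E=\{0\}$, a current which is not closed across $0$ has positive Lelong number (Lemma \ref{L:Jensen}). So at an isolated singularity the question of vanishing is settled for all directed harmonic currents.

Our second task is to compute $N$. Let $A:=DZ(0)$. For each open ray $\ell=\R_{>0}e^{i\vartheta}$ containing an eigenvalue of $A$, let $V_\ell$ be the sum of the generalized eigenspaces with eigenvalue in $\ell$. There is a unique germ of invariant complex manifold $W_\ell$ with tangent space $V_\ell$ at $0$ (see Section \ref{S:est}). Put $W:=\bigcup_\ell W_\ell$. The singularity is \emph{non-degenerate} if $A$ is invertible.

\begin{theorem}\label{T:nd}
Assume that $0$ is non-degenerate, and let $T$ be any directed harmonic current on a punctured neighborhood of $0$. Then $\Le(T,0)=0$ if and only if $T$ gives no mass to $W$ near $0$.
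\end{theorem}

Resonances, small divisors and Jordan blocks are all allowed. Theorem \ref{T:nd} contains Theorem \ref{T:N} and the results of \cite{C1}, without the periodicity assumption. Say that a non-degenerate singularity \emph{has no positive ratio} if its $n$ eigenvalues lie on $n$ distinct rays. In this generic case $W$ consists of $n$ smooth curves. So even for linear fields with $n\ge3$, the $n$ hyperplanes of Theorem \ref{T:N} are replaced by the $n$ axes. We obtain the following global result.

\begin{theorem}\label{T:global}
Consider a holomorphic foliation by curves on a compact complex manifold $M$, with no invariant analytic curve. Assume that its singularities are non-degenerate and have no positive ratio. Then every directed harmonic current has zero Lelong number at every point of $M$.
\end{theorem}

In \cite{N2} this is proved for linearizable singularities with no real ratio, assuming also that no entire curve is tangent to the foliation.

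We then apply the Main Theorem to degenerate singularities. We determine $N$ when blow-ups reduce the singularity to non-degenerate ones (Theorem \ref{T:res}). We show that $N$ is pluripolar when $A$ is neither invertible nor nilpotent (Theorem \ref{T:polar}). Theorems \ref{T:nd} and \ref{T:res} suggest that a positive Lelong number always comes from separatrices, possibly multivalued. This is false for a quadratic field in $\C^3$ with an isolated zero (Proposition \ref{P:ex}).

The proof of the Main Theorem uses leafwise balayage in place of Poisson kernels. The function $g$ corresponds to the common inner factor of the coordinates on a leaf (Remark \ref{R:inner}), and its role recalls that of singular inner factors in one-variable value distribution, see \cite{R}. To compute $N$, we look at the flow through a point $x$ at the time scale $\log(1/\|x\|)$. This scale is familiar from the study of the leafwise Poincar\'e metric \cite{B,C2}. In the limit we recover the convex polygons which parametrize the leaves of linear fields in \cite{N2}.

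Section \ref{S:back} sets up the potential theory on leaves, and Section \ref{S:est} contains the estimates on the flow. The theorems above are proved in Section \ref{S:proofs}. Section \ref{S:deg} treats degenerate singularities and ends with some open questions.

\section{Background}\label{S:back}

A \emph{directed harmonic current} is a positive $dd^c$-closed current $T$ of bidimension $(1,1)$ on $\B\setminus E$ which in each flow box has the form
\begin{equation}\label{e:box}
T=\int h_\alpha[P_\alpha]\,d\mu(\alpha).
\end{equation}
Here $\mu$ is a positive measure on a transversal and $h_\alpha$ is a positive harmonic function on the plaque $P_\alpha$. This agrees with the definition in \cite{N1}, see \cite[Section 2]{DNS}. We say that $T$ is \emph{($dd^c$-)closed across $E$} if it has locally finite mass in $\B$ and its extension by zero is $dd^c$-closed on $\B$. As in \cite{N2}, put
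$$\Le(T,x):=\limsup_{r\to0}\Le(T,x,r),\qquad \Le(T,x,r):=\frac1{2r^2}\int_{B(x,r)\setminus E}T\wedge dd^c\|z\|^2 .$$
The vanishing of $\Le(T,x)$ does not depend on the coordinates. By Skoda \cite{S}, $\Le(T,x,r)$ is non-decreasing in $r$ as long as $T$ is $dd^c$-closed on $B(x,r)$.

Let $\varphi_\zeta$ be the complex flow of $Z$. The time $\zeta$ is a local coordinate on the leaves, and $\nabla$, $\Delta$ denote the gradient and the Laplacian in this coordinate. The measures $\frac1{2\pi}h_\alpha(\zeta)\,d{\rm Leb}(\zeta)\,d\mu(\alpha)$ glue to a measure $m$ on $\B\setminus E$, and
$$T\wedge dd^c\psi=(\Delta\psi)\,m,\qquad T\wedge d\psi\wedge d^c\psi=|\nabla\psi|^2m,\qquad T\wedge dd^c\|z\|^2=4\|Z\|^2m.$$
If $\rho$ is smooth on $\overline\B$, then $|\nabla\rho|^2+|\Delta\rho|\lesssim\|Z\|^2$. A \emph{cut-off} is a function $\chi=\theta(u)$, where $\theta$ is smooth, non-decreasing, equal to $0$ near $0$ and to $1$ near $+\infty$. The letters $c,C$ denote positive constants which may change from line to line.

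We need a Stokes formula for functions which are only measurable in the transverse direction. Its first step is known, see \cite{DNS,C2}.

\begin{lemma}\label{L:Stokes}
Let $\psi$ and $b$ be Borel functions on $\B\setminus E$ which vanish near $\partial\B$. Assume that $\psi$ is bounded, that $b$ is locally bounded with $b^-\in L^1(m)$, and that $\Delta\psi\ge b$ on each leaf in the sense of distributions.

1) If $\psi\ge0$, then $\int_{\{\psi>0\}}b\,dm\le0$.

2) If $T$ has locally finite mass in $\B$ and $\int\Delta\chi\,dm=0$ for every cut-off $\chi$, then $\int b\,dm\le0$. This applies in particular when $T$ is closed across $E$.
\end{lemma}

\begin{proof}
Suppose first that $\psi$ and $b$ have compact support in $\B\setminus E$. Choose finitely many smooth $\rho_j\ge0$, supported in flow boxes, with sum $1$ near these supports. By Harnack's inequality,
$$dd^c(\rho_jT)=\tfrac1{2\pi}\Delta(\rho_jh_\alpha)\,d{\rm Leb}\,d\mu$$
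is a finite signed measure. Testing $\Delta\psi\ge b$ against $\rho_jh_\alpha$ gives $\int\rho_jb\,dm\le\int\psi\,dd^c(\rho_jT)$. The sum of the measures $dd^c(\rho_jT)$ vanishes near the support of $\psi$. Hence $\int b\,dm\le0$.

For Part 1), let $\sigma:=\log(\|Z\|/\sup_\B\|Z\|)\le0$, which is subharmonic on the leaves. Let $\theta_\epsilon$ be smooth and convex, with $\theta_\epsilon=0$ on $(-\infty,0]$ and $\theta'_\epsilon=1$ on $[\epsilon,\infty)$. Regularization on plaques gives
$$\Delta\theta_\epsilon(\psi+\epsilon\sigma)\ge\theta'_\epsilon(\psi+\epsilon\sigma)\,b.$$
The functions involved have compact support in $\B\setminus E$, so $\int\theta_\epsilon'(\psi+\epsilon\sigma)b\,dm\le0$. As $\epsilon\to0$, the factor $\theta_\epsilon'(\psi+\epsilon\sigma)\in[0,1]$ tends to ${\bf 1}_{\{\psi>0\}}$. We conclude by Fatou's lemma.

For Part 2), apply Part 1) to $\psi+C\chi$ and $b+C\Delta\chi$, where $C>\sup|\psi|$ and the cut-off $\chi$ equals $1$ on the supports of $\psi$ and $b$.
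\end{proof}

The next lemma is a form of the Lelong--Jensen formula \cite{S}.

\begin{lemma}\label{L:Jensen}
Assume that $T$ is closed across $E$, or that $E=\{0\}$. The flux $\fl(T):=-\int\Delta\chi\,dm$ does not depend on the cut-off $\chi$, and $0\le\fl(T)\le2\Le(T,0)$. It vanishes if and only if $T$ is closed across $E$. In that case $\Delta(\chi u)\in L^1(m)$ and
$$\int\Delta(\chi u)\,dm=\Le(T,0).$$
\end{lemma}

\begin{proof}
Let $m_1,m_2$ be the images under $u$ of $|\nabla u|^2m$ and $(-\Delta u)m$. They are positive Radon measures on $(0,\infty)$, and
\begin{equation}\label{e:radial}
\int\Delta\theta(u)\,dm=\int\theta''dm_1-\int\theta'dm_2 .
\end{equation}
This vanishes for every test function $\theta$ on $(0,\infty)$. Hence $m_1=a(t)dt$ with $a\ge0$ right-continuous, and $da+m_2=\kappa\,dt$ for a real constant $\kappa$. The identity $a(t)+m_2((1,t])=a(1)+\kappa(t-1)$ shows that $\kappa\ge0$ and that both terms on its left are $O(t)$. By \eqref{e:radial}, $\fl(T)=\kappa$. Since $\Delta\|z\|^2=e^{-2u}(4|\nabla u|^2-2\Delta u)$, we have
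$$\Le(T,0,e^{-s})=e^{2s}\int_{(s,\infty)}e^{-2t}(2a\,dt+dm_2)=a(s)+\frac\kappa2 .$$
So the mass is finite near $0$, and $\kappa\le2\Le(T,0)$.

Closedness clearly implies $\kappa=0$. The converse follows from Part 2) of Lemma \ref{L:Stokes}, applied to $\pm\rho$ for test functions $\rho$ on $\B$. If $\kappa=0$, then $a$ decreases to $\Le(T,0)$ and $m_2=-da$ has finite mass near infinity. When $\theta(u)=\chi u$, the right side of \eqref{e:radial} is then $\int d(a\theta')=\Le(T,0)$.
\end{proof}

Put $\delta(x):=(1-\|x\|)/(2\sup_\B\|Z\|)$. Then $\varphi_\zeta(x)$ is defined and lies in $\B$ for $|\zeta|\le\delta(x)$.

\begin{lemma}[Maximum principle]\label{L:max}
Let $v$ be subharmonic on a leaf, or on its universal cover. If $v$ is bounded above and $v\le Cu$, then $v\le0$.
\end{lemma}

\begin{proof}
Let $v_\epsilon:=v+\epsilon(\|z\|^2-1+\sigma)$, with $\sigma$ as above. Suppose that $a:=\sup v_\epsilon>0$. The points where $v_\epsilon>a/2$ lie over a compact subset $K$ of $\B\setminus E$. The mean of $\|\varphi_\zeta(x)\|^2$ on the circle $|\zeta|=\delta(x)$ is at least $\|x\|^2+\delta(x)^2\|Z(x)\|^2$. So the sub-mean inequality gives $v_\epsilon\le a-\epsilon\min_K\delta^2\|Z\|^2$ at all these points, which contradicts the definition of $a$. Hence $v_\epsilon\le0$, and we let $\epsilon\to0$.
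\end{proof}

We recall the classical construction of reduced functions. Let $f$ be lower semicontinuous on $\B\setminus E$, with $0\le f\le u+1$. Put $f_0:=f$ and
$$f_{j+1}(x):=\sup_{0\le r\le1}\frac1{2\pi}\int_0^{2\pi}f_j\big(\varphi_{r\delta(x)e^{i\vartheta}}(x)\big)d\vartheta .$$
These functions are lower semicontinuous by Fatou's lemma, and they increase to a function $\mathcal Rf$. On each leaf, $\mathcal Rf$ is the least superharmonic majorant of $f$. By Poisson modification it is leafwise harmonic outside the support of $f$. Define
$$g_s:=\mathcal R\big(u{\bf 1}_{\{u>s\}}\big),\qquad s>0.$$
Thus $0\le u-g_s\le\min(u,s)$, and $g_s$ is leafwise harmonic on $\{u<s\}$.

\begin{lemma}\label{L:g}
The functions $g_s$ decrease to $g$ as $s\to\infty$, so $g$ is Borel. On each leaf, $g$ dominates every subharmonic minorant of $u$, and $g$ is either identically zero or positive and unbounded.
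\end{lemma}

\begin{proof}
The decreasing limit of the $g_s$ is a harmonic minorant of $u$. If $v\le u$ is subharmonic, then $v-g_s\le\min(u,s)$, so $v\le g_s$ by Lemma \ref{L:max}. Hence the limit is $g$, and it dominates $v$. If $g$ is bounded on a leaf, it vanishes there by Lemma \ref{L:max}.
\end{proof}

Let $\Hp:=\{\Re\zeta>0\}$. The following test shows that certain leaves lie in $N$.

\begin{lemma}\label{L:test}
Let $v:\overline\Hp\to[-\infty,\infty)$ be continuous, subharmonic on $\Hp$, and non-positive on $\partial\Hp$. Let $\Omega$ be a component of $\{v>0\}$. If $\gamma$ is a holomorphic map from $\Omega$ to a leaf and $u\circ\gamma\ge v$, then this leaf lies in $N$.
\end{lemma}

\begin{proof}
The subharmonic function $v-g_s\circ\gamma$ is at most $s$, and its upper limit at each finite point of $\partial\Omega$ is non-positive. By the Phragm\'en--Lindel\"of principle it is non-positive. So $g\circ\gamma\ge v>0$.
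\end{proof}

A \emph{separatrix} is an irreducible germ of analytic curve at $0$ which, with $0$ removed, lies in a leaf. We then say that the leaf contains it. Such a leaf lies in $N$: compose a parametrization $(\D,0)\to(\B,0)$ with $e^{-\zeta}$, and take $v=\Re\zeta$.

\section{Main estimates}\label{S:est}

Here $A=DZ(0)$ is arbitrary unless otherwise stated. We use the Briot--Bouquet theorem in the following form \cite{CS}. Let $V$ be an $A$-invariant subspace. Suppose that the convex hull of the eigenvalues of $A|_V$ avoids $0$, and that no eigenvalue of $A$ on $\C^n/V$ is a non-empty sum of eigenvalues of $A|_V$, repetitions allowed. Then there is a germ of invariant complex manifold with tangent space $V$. It is unique, since non-resonance determines its Taylor series. This applies to $V_\ell$ and defines $W_\ell$.

Choose linear coordinates in which $A$ is in Jordan form with small off-diagonal entries. Write $W_\ell$ as a graph $z''=h(z')$ over $V_\ell$, and put $w_\ell:=z''-h(z')$; if $V_\ell=\C^n$, put $w_\ell:=0$. On every sufficiently small closed ball, invariance gives
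\begin{equation}\label{e:inv}
Zw_\ell=B_\ell w_\ell,
\end{equation}
where $B_\ell$ is a holomorphic matrix and $B_\ell(0)$ has no eigenvalue in $\ell$. There is also $c_1>0$ such that on these balls, for $\ell=\R_{>0}e^{i\vartheta}$,
\begin{equation}\label{e:cone}
\Re\langle e^{-i\vartheta}Z(z),z\rangle\ge c_1\|z\|^2\qquad\text{whenever }\|w_\ell(z)\|\le c_1\|z\|.
\end{equation}
If $A$ is invertible, we require in addition that $0$ be the only zero of $Z$. We call such balls \emph{adapted}. After a dilation, we assume in this section that $\B$ is adapted, and we put $W_\ell=\B\cap\{w_\ell=0\}$.

\begin{lemma}\label{L:local}
Let $w$ be a holomorphic map near $\overline\B$ with $Zw=Bw$ for a holomorphic matrix $B$. Let $s_k\to\infty$ and $\epsilon>0$. Let $\gamma_k$ be integral curves of $s_kZ$ on a convex open set $\Omega\subset\C$, with $\|\gamma_k\|\le e^{-\epsilon s_k}$. If the functions $F_k:=-s_k^{-1}\log\|w\circ\gamma_k\|$ are bounded at one point, then a subsequence converges locally uniformly to a function
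$$F(\zeta)=\min_\lambda\big(a_\lambda-\Re(\lambda\zeta)\big),\qquad a_\lambda\in\R\cup\{+\infty\},$$
where $\lambda$ runs over the eigenvalues of $B(0)$.
\end{lemma}

\begin{proof}
Let $C>\sup_\B\|B\|$. The $F_k$ are $C$-Lipschitz, so we may assume that they converge to some $F$. Fix $\zeta_0\in\Omega$. The function $w_k(t):=w(\gamma_k(\zeta_0+t/s_k))$ solves $w_k'=(B(0)+O(e^{-\epsilon s_k}))w_k$. Put $\xi_k:=w_k(0)$. Variation of constants gives
$$\|w_k(t)-e^{tB(0)}\xi_k\|\lesssim|t|e^{C|t|-\epsilon s_k}\|\xi_k\|\le|t|e^{2C|t|-\epsilon s_k}\|e^{tB(0)}\xi_k\|.$$
So $\|w_k(t)\|/\|e^{tB(0)}\xi_k\|\to1$ uniformly for $|t|\le cs_k$, if $c$ is small. Denoting by $\xi_k^\lambda$ the components of $\xi_k$ in the generalized eigenspaces, we have
$$\log\|e^{tB(0)}\xi_k\|=\max_\lambda\big(\log\|\xi_k^\lambda\|+\Re(\lambda t)\big)+O(\log(2+|t|)).$$
Hence $F$ has the stated form near $\zeta_0$. Thus $F$ is concave on $\Omega$, and at each point it has a supporting function $a-\Re(\lambda\zeta)$ with $\lambda$ an eigenvalue. The formula holds on $\Omega$ with $a_\lambda:=\sup_\Omega(F+\Re(\lambda\zeta))$.
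\end{proof}

Given a sequence $x_k\to0$ in $\B\setminus E$, we always write
$$s_k:=u(x_k),\qquad\gamma_k(\zeta):=\varphi_{s_k\zeta}(x_k),\qquad U_k:=s_k^{-1}\,u\circ\gamma_k .$$

\begin{proposition}\label{P:polygon}
After passing to a subsequence, there is a function
$$U(\zeta)=\min_\lambda\big(a_\lambda-\Re(\lambda\zeta)\big),\qquad U(0)=1,$$
with $\lambda$ running over the eigenvalues of $A$, which has the following property. On each compact convex subset of $\Pi:=\{U>0\}$ containing $0$, the map $\gamma_k$ is defined with values in $\B$ for large $k$, and $U_k\to U$ uniformly.
\end{proposition}

\begin{proof}
Write $Z(z)=B(z)z$ with $B(0)=A$ and $\|B\|\le C_0$. The flow through $x$ is defined and stays in $\B$ for times of modulus less than $u(x)/C_0$, and $u$ is $C_0$-Lipschitz along it.

We construct compact convex sets $K_1=\{0\}\subset K_2\subset\cdots$ such that, along nested subsequences, $U_k$ converges uniformly on $K_j$ to a function $U\ge1/j$. Given $K_j$, the map $\gamma_k$ extends for large $k$ to the open $2/(3C_0j)$-neighborhood of $K_j$, with $U_k\ge1/(4j)$ there. The local extensions agree because $K_j$ is convex. By Lemma \ref{L:local} with $w=z$, a subsequence of $U_k$ converges on this neighborhood to a concave function $U$. Put
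$$K_{j+1}:=\{\zeta:\ {\rm dist}(\zeta,K_j)\le1/(2C_0j),\ U(\zeta)\ge1/(j+1)\}.$$
This set contains $K_j$ in its interior. So $\Pi:=\bigcup K_j$ is open and convex. Take a diagonal subsequence. By Lemma \ref{L:local}, $U$ is given on $\Pi$ by the stated formula, and we extend it to $\C$ by this formula.

By concavity, it remains to show that $U=0$ on $\partial\Pi$. Otherwise $U\ge c>0$ on a segment $[0,\zeta]$ with $\zeta\in\partial\Pi$. For large $j$, the Lipschitz bound shows that $K_{j+1}\cap[0,\zeta]$ is longer than $K_j\cap[0,\zeta]$ by at least $1/(2C_0j)$. This is impossible since $\sum1/j=\infty$.
\end{proof}

We say that $(x_k)$ \emph{has slope $\lambda$} if the conclusion of Proposition \ref{P:polygon} holds for the whole sequence with $U=1-\Re(\lambda\zeta)$. Then $\lambda$ is an eigenvalue, and $\Pi$ is a half-plane, or is $\C$ if $\lambda=0$.

\begin{lemma}\label{L:flat}
If $(x_k)$ has slope $\lambda\in\ell$, then $-s_k^{-1}\log\|w_\ell(x_k)\|\to+\infty$.
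\end{lemma}

\begin{proof}
Otherwise, apply Lemma \ref{L:local} to \eqref{e:inv} along a subsequence, on an exhaustion of $\Pi$. The limit $F$ satisfies $F\ge U$, since $\|w_\ell\|\lesssim\|z\|$. So there are $a\in\R$ and $\lambda'\notin\ell$ with
$$a-\Re(\lambda'\zeta)\ge1-\Re(\lambda\zeta)\qquad\text{whenever }\Re(\lambda\zeta)<1.$$
This forces $\lambda'-\lambda\in\R_{\ge0}\lambda$, hence $\lambda'\in\ell$, a contradiction.
\end{proof}

The next lemma turns such asymptotic information into an inequality at every point.

\begin{lemma}\label{L:transfer}
Let $f$ be holomorphic on $\B$ with $|f|\le1$, and let $p>0$. Suppose that $\liminf\big(-s_k^{-1}\log|f(x_k)|\big)>p$ for every sequence $(x_k)$ which has a slope. Then $|f|\le e^{-pg}$ on $\B\setminus E$.
\end{lemma}

\begin{proof}
We first show that a sequence $x_k\to0$ with $g(x_k)/u(x_k)\to1$ has a subsequence with a slope. Apply Proposition \ref{P:polygon}, and choose $\lambda$ with $a_\lambda=1$. A subsequence of $s_k^{-1}g\circ\gamma_k$ converges on $\Pi$ to a harmonic function $G$ with $G(0)=1$ and $G\le U\le1-\Re(\lambda\zeta)$. By the maximum principle these three functions coincide on $\Pi$. Since $U=0$ on $\partial\Pi$, we get $\Pi=\{\Re(\lambda\zeta)<1\}$, as required.

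Put $v:=pg+\log|f|$. There is an integer $k\ge1$ such that $v\le0$ wherever $g\ge k(u-g+1)$. Indeed, otherwise we would find $x_k\to0$ with $g(x_k)/u(x_k)\to1$ and $-\log|f(x_k)|<ps_k$, contrary to the hypothesis. Since $v\le pg$, it follows that $v\le pk(u-g+1)$ everywhere. So $g-1+v/(pk)$ is a subharmonic minorant of $u$, and Lemma \ref{L:g} gives $v\le pk$. As $v\le pu$, Lemma \ref{L:max} gives $v\le0$.
\end{proof}

\begin{proposition}\label{P:NW}
We have $W\setminus\{0\}\subset N$, with equality if $A$ is invertible.
\end{proposition}

\begin{proof}
Let $x\in W_\ell\setminus\{0\}$. Multiplying $Z$ by a constant of modulus one, assume that $\ell=\R_{<0}$. By \eqref{e:cone}, $x\notin E$, and the orbit of $x$ in positive real time stays in $\B$ and tends to $0$. By the Poincar\'e--Dulac theorem \cite[Section 5]{IY}, the germ of $Z|_{W_\ell}$ is holomorphically conjugate to a polynomial field with only resonant monomials. The solutions of this triangular system are sums of terms $e^{\lambda\zeta}Q(\zeta)$, with $\lambda\in\ell$ and $Q$ polynomial. So the solution $y$ which agrees with our orbit for large real times satisfies
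\begin{equation}\label{e:PD}
\|y(\zeta)\|\lesssim|1+\zeta|^de^{-a\Re\zeta}\quad\text{on }\Hp,
\end{equation}
for some $a,d>0$. Apply Lemma \ref{L:test} to $v=a\Re\zeta-d\log|1+\zeta|-C$, with $C$ large, and to the component of $\{v>0\}$ which contains the large real numbers. We get $x\in N$.

Now let $A$ be invertible and $x\notin W$. For each $\ell$ choose a component of $w_\ell$ which does not vanish at $x$. Let $f$ be their product, normalized so that $|f|\le1$. Every slope lies on some ray $\ell$. So Lemmas \ref{L:flat} and \ref{L:transfer} give $0<|f(x)|\le e^{-pg(x)}$ for all $p$. Hence $g(x)=0$.
\end{proof}

Theorem \ref{T:nd} does not assume closedness across $0$, so we need one more estimate.

\begin{proposition}\label{P:flux}
If $A$ is invertible and $T$ gives no mass to $W$, then $T$ is closed across $0$.
\end{proposition}

\begin{proof}
We may assume that $W\ne\B$. For large $C$, the function $F:=C-\sum_\ell\log\|w_\ell\|$ is positive, plurisuperharmonic, and finite outside $W$. For $R>0$ put
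$$O:=\{u<1,\ F>R\},\qquad P:=\mathcal R{\bf 1}_O .$$
Then $0\le P\le\min(1,F/R)$, and $P$ is leafwise harmonic on $\{u>1\}$. Let $\kappa\in(0,1)$ be the harmonic measure at $0$ of the left side of the rectangle $(-2/c_1,1)\times(-1,1)$. It does not depend on $R$. The first two steps show that
\begin{equation}\label{e:kappa}
a:=\liminf_{x\to0}P(x)\ge\kappa .
\end{equation}

\noindent{\bf Step 1:} {\it the value $a$ is approached along a sequence with a slope.}
Take $x_k\to0$ with $P(x_k)\to a$, and apply Proposition \ref{P:polygon}. Every limit of $P\circ\gamma_k$ is harmonic on $\Pi$, is at least $a$, and equals $a$ at $0$. Hence $P\circ\gamma_k\to a$ on $\Pi$. Since $A$ is invertible, the polygon $\Pi$ has an edge. Near a general point $\zeta_*$ of this edge we have $U(\zeta)=\Re(\lambda(\zeta_*-\zeta))$ in $\Pi$, for a single eigenvalue $\lambda$. Put $\zeta_j:=\zeta_*-1/(j\lambda)$. Then $U(\zeta_j)=1/j$ for large $j$, and $jU(\zeta_j+\zeta/j)=1-\Re(\lambda\zeta)$ on sets which exhaust $\{\Re(\lambda\zeta)<1\}$. So if $k_j$ grows fast enough, the sequence $\gamma_{k_j}(\zeta_j)$ tends to $0$, has slope $\lambda$, and $P$ tends to $a$ along it. We rename this sequence $(x_k)$.

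\smallskip\noindent{\bf Step 2:} {\it proof of \eqref{e:kappa}.}
We may assume that $\lambda\in\ell=\R_{<0}$. Write $\zeta=\xi+i\eta$. For large $k$, the map $\gamma_k$ is defined on $[0,1]\times[-1,1]$, and $1<u\circ\gamma_k\le2s_k$ on the side $\xi=0$. Continue $\gamma_k$ to the left along each horizontal line, as long as $u\circ\gamma_k\ge1/2$ and $\xi\ge-2/c_1$. Along these segments, Gronwall's inequality and Lemma \ref{L:flat} give
$$\|w_\ell\circ\gamma_k\|/\|\gamma_k\|\le e^{Cs_k}\|w_\ell(x_k)\|\longrightarrow0 .$$
By \eqref{e:cone}, $\partial_\xi(u\circ\gamma_k)\ge c_1s_k$ there. So the value $u=1/2$ is reached at a point $\xi=\xi(\eta)>-2/c_1$ which depends continuously on $\eta$. For large $k$ all these end points are mapped into $O$. Thus $P\circ\gamma_k$ is a non-negative superharmonic function on $\{\xi(\eta)<\xi<1,\ |\eta|<1\}$ which equals $1$ near the left side. Comparison with the harmonic measure in the rectangle gives $P(x_k)\ge\kappa$.

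\smallskip\noindent{\bf Step 3:} {\it the flux vanishes.}
Fix a cut-off $\chi$ equal to $0$ on $\{u\le2\}$ and to $1$ on $\{u\ge3\}$. Choose $t>3$ such that $P>\kappa/2$ on $\{u\ge t\}$. Let $\rho\ge0$ be a difference of two cut-offs which equals $1$ on $\{2\le u\le t\}$. The function $\psi:=\chi(P-\kappa/2)+\rho$ is non-negative, and $\Delta\psi=0$ wherever $\psi=0$. Since $\int\Delta\rho\,dm=0$, Part 1) of Lemma \ref{L:Stokes} and Harnack's inequality give
$$\frac\kappa2\fl(T)\le-\int(P\Delta\chi+2\nabla\chi\cdot\nabla P)\,dm\le C\int_{\{2\le u\le3\}}\min(1,F/R)\,dm ,$$
with $C$ independent of $R$. As $m(W)=0$, the last integral tends to $0$ when $R\to\infty$. We conclude by Lemma \ref{L:Jensen}.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $t_0>0$ and a cut-off $\chi$ equal to $1$ on $\{u\ge t_0\}$. Let $\rho$ be smooth, with compact support $K\subset\B\setminus\{0\}$, and equal to $1$ on the support of $d\chi$. Let $v$ be a Borel function which is bounded and leafwise harmonic near $K$. Then
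$$\Delta(\rho^2v^2)\ge\rho^2|\nabla v|^2-Cv^2\|Z\|^2{\bf 1}_K .$$
So Lemma \ref{L:Stokes} gives $\int\rho^2|\nabla v|^2dm\le C\int_Kv^2\|Z\|^2dm$. By the Cauchy--Schwarz inequality, the integral
$$\Lambda(v):=\int(v\Delta\chi+2\nabla\chi\cdot\nabla v)\,dm$$
converges absolutely, and $|\Lambda(v)|^2\le C\int_Kv^2\|Z\|^2dm$. In particular, $\Delta(\chi g)$ is integrable with integral $\Lambda(g)$. Taking $v=g_s-g$, we get $\Lambda(g_s)\to\Lambda(g)$ by dominated convergence.

We next show that
\begin{equation}\label{e:Lambda}
\Le(T,0)=\Lambda(g).
\end{equation}
The function $\chi(u-g_s)$ is bounded. Since $g_s$ is superharmonic, for large $s$ we have
$$\Delta\big(\chi(u-g_s)\big)\ge\Delta(\chi u)-g_s\Delta\chi-2\nabla\chi\cdot\nabla g_s .$$
Lemmas \ref{L:Stokes} and \ref{L:Jensen} give $\Le(T,0)\le\Lambda(g_s)$, hence $\Le(T,0)\le\Lambda(g)$. For the reverse inequality, put $q:=\chi(u-g)\ge0$. Let $\theta_j$ be smooth, bounded, concave and non-decreasing on $[0,\infty)$, with $\theta_j(t)=t$ for $t\le j$. Then $\Delta\theta_j(q)\le\theta_j'(q)\Delta q$. Lemma \ref{L:Stokes}, applied to $-\theta_j(q)$, gives $\int\theta_j'(q)\Delta q\,dm\ge0$. As $j\to\infty$, this integral tends to $\int\Delta q\,dm=\Le(T,0)-\Lambda(g)$. This proves \eqref{e:Lambda}.

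Now let $f\ge0$ be a test function on $(t_0,\infty)$ with integral $1$. Define $\theta$ by $\theta''=-f$, $\theta(0)=0$ and $\theta'(0)=1$. It is bounded on $[0,\infty)$. Since $g\le u$, we have $\theta(g)=g$ near $\{u\le t_0\}$. Therefore
$$\Delta(\chi\theta(g))=\Delta(\chi g)-f(g)|\nabla g|^2 .$$
Lemma \ref{L:Stokes}, applied to $-\chi\theta(g)$, shows that the last term is integrable. Applying it also to $\chi\theta(g)$, we get
$$\int f(g)|\nabla g|^2dm=\Lambda(g)=\Le(T,0).$$
Since $t_0$ and $f$ are arbitrary, the image of $|\nabla g|^2m$ under $g$ is $\Le(T,0)$ times the Lebesgue measure on $(0,\infty)$. This is \eqref{e:main}. By Lemma \ref{L:g}, $g$ is non-constant on each leaf in $N$, so $\nabla g$ has only isolated zeros there. Hence $\Le(T,0)=0$ if and only if $m(N)=0$.

For the last assertion we use a Green current, as in \cite{FS08}. Let $L$ be a leaf, $\phi:\D\to L$ a universal covering, and $a:=\phi(0)$. The bounded superharmonic function $\min(u\circ\phi,1)$ dominates the Poisson integral of its radial limits. This Poisson integral vanishes by Lemma \ref{L:max}. Thus
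\begin{equation}\label{e:inner}
\|\phi\|=1\quad\text{almost everywhere on }\partial\D.
\end{equation}
Let $T_a:=\phi_*(\log(1/|\zeta|)[\D])=G_L(a,\cdot)[L]$, where $G_L$ is the Green function of $L$. Jensen's formula for $\|\phi\|^2$ shows that $T_a$ has finite mass. Together with \eqref{e:inner}, Jensen's formula also gives $\langle T_a,dd^c\psi\rangle=-\psi(a)$ for test functions $\psi$ on $\B$. So on $r\B$, with $r:=\|a\|$, the current $T_a$ is a directed harmonic current closed across $E$. If $L\subset N$, then $g+\log r$ is a harmonic minorant of $-\log\|z/r\|$ on $L\cap r\B$, and it is positive somewhere because $g$ is unbounded. The criterion just proved, applied in $r\B$, gives $\Le(T_a,0)>0$.
\end{proof}

\begin{remark}\label{R:inner}
By \eqref{e:inner}, $g\circ\phi=-\log|S|$ for a zero-free inner function $S$ which divides all the components of $\phi$. If $S'$ is any common inner factor, then $-\log|S'|\le u\circ\phi$, and the proof of Lemma \ref{L:g} gives $-\log|S'|\le g\circ\phi$. So $L\subset N$ if and only if the components of $\phi$ have a non-constant common inner factor.
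\end{remark}

\begin{proof}[Proof of Theorem \ref{T:nd}]
Work in any adapted ball. If $T$ gives no mass to $W$, it is closed across $0$ by Proposition \ref{P:flux}. Then $\Le(T,0)=0$ by Proposition \ref{P:NW} and Theorem \ref{T:main}. Conversely, if $\Le(T,0)=0$, then $T$ is closed across $0$ by Lemma \ref{L:Jensen}. The same two results show that it gives no mass to $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:global}]
Let $E$ be the finite singular set, and let $\chi_q$ be cut-offs in disjoint adapted balls around the points $q\in E$. Testing $dd^cT=0$ on $1-\sum\chi_q$ shows that the fluxes of $T$ at these points have sum zero. They are non-negative, so they all vanish.

Near a singular point, taken as the origin, write $T=T'+\sum_\ell h_\ell[W_\ell]$. Here $T'$ gives no mass to $W$, and $h_\ell\ge0$ is harmonic on the punctured curve $W_\ell\setminus\{0\}$. Each term has non-negative flux, hence zero flux. So $h_\ell$ has no logarithmic pole and extends harmonically to $W_\ell$. By Skoda's monotonicity and Theorem \ref{T:nd},
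\begin{equation}\label{e:near}
\Le(T',x)\le\Le(T',x,\|x\|)\le4\Le(T',0,2\|x\|)\longrightarrow0\qquad\text{as }x\to0 .
\end{equation}

We now use a maximum argument in the spirit of \cite{FS10}. At a regular point $x\in P_\alpha$, \eqref{e:box} and Harnack's inequality give $\Le(T,x)=h_\alpha(x)\mu(\{\alpha\})$. So $\Le(T,\cdot)$ is harmonic on the leaves. Locally it exceeds a given positive number on only finitely many plaques; in particular it is upper semicontinuous on $M\setminus E$. Suppose that its supremum $\beta$ on $M\setminus E$ is positive. We claim that $\beta$ is attained. This is clear unless a maximizing sequence tends to a singular point. In that case \eqref{e:near} shows that $\beta=h_\ell(0)$ for some $\ell$, and then $h_\ell\equiv\beta$ by the maximum principle.

Thus $\{\Le(T,\cdot)=\beta\}$ is a non-empty union of leaves and a closed analytic curve in $M\setminus E$. By the Remmert--Stein theorem its closure is an invariant analytic curve, a contradiction. So $\beta=0$, and $T$ charges no leaf. Theorem \ref{T:nd} now gives the vanishing at the singular points.
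\end{proof}

\section{Application: degenerate singularities}\label{S:deg}

Assume first that $E=\{0\}$. Let $\pi:X\to\C^n$ be a finite composition of blow-ups with smooth centers lying over $0$, and put $D:=\pi^{-1}(0)$. Let $\widetilde\Fc$ be the saturated pull-back of $\Fc$.

\begin{theorem}\label{T:res}
Suppose that the singular points $q_j$ of $\widetilde\Fc$ on $D$ are all non-degenerate. Choose disjoint adapted balls $B_j\Subset\pi^{-1}(\B)$ around them, and let $W(q_j)\subset B_j$ be the corresponding sets $W$. A leaf $L$ lies in $N$ if and only if it contains a separatrix or $\pi^{-1}(L)$ meets some $W(q_j)$.

In particular, suppose that the $q_j$ have no positive ratio. Then a directed harmonic current closed across $0$ has zero Lelong number at $0$ if and only if it gives no mass to the union of the leaves containing a separatrix.
\end{theorem}

\begin{proof}
Leaves containing a separatrix lie in $N$. So assume that $L$ contains none. Then $\widetilde L:=\pi^{-1}(L)$ is a whole leaf of $\widetilde\Fc$ in $\pi^{-1}(\B)$, disjoint from $D$. If it meets $W(q_j)$, apply Lemma \ref{L:test} to the image under $\pi$ of the curve \eqref{e:PD}. This gives $L\subset N$. Conversely, assume that $L\subset N$.

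\smallskip\noindent{\bf Step 1:} {\it two auxiliary functions.}
Fix a Hermitian form $\omega$ on $X$. All estimates are on $\pi^{-1}(\overline\B)$. Let $u_2\ge1$ be smooth outside the $q_j$ and equal to $-\log\|y\|$ near $q_j$, where $y$ is the coordinate of $B_j$. Put $\omega':=e^{2u_2}\omega$. By non-degeneracy, local generators of $\widetilde\Fc$ have $\omega'$-norm locally bounded above and below.

As for any composition of such blow-ups, there is an effective divisor $D'$ with support $D$ such that $\mathcal O(-D')$ is relatively ample. So there is a function $u_1$ with $dd^cu_1\le-\omega$ outside $D$, such that $u_1+\log|f|$ is smooth for each local equation $f$ of $D'$. Replacing $D'$ by a multiple and adding a constant, we may assume that
$$\max(u,u_2)\le u_1\le C(u+1).$$
We claim that
\begin{equation}\label{e:lip}
du_1\wedge d^cu_1\le C\omega'\quad\text{on }\widetilde L .
\end{equation}
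By compactness, it suffices to bound $Yf/f$ on $\widetilde L$ near a point of $D$, where $Y$ is a local generator. The local ring is Noetherian, so $Y^rf=\sum_{i<r}a_iY^if$ for some $r\ge2$ and holomorphic $a_i$. Restrict $f$ to the flow discs of $Y$ of a fixed small radius centered at nearby points of $\widetilde L$. We obtain zero-free solutions $h$ of linear equations of order $r$ with uniformly bounded coefficients. Normalize them by $\max_{i<r}|h^{(i)}(0)|=1$. They form a normal family whose limits are not identically zero, hence are zero-free by Hurwitz's theorem. So $|h(0)|\ge c$, which proves \eqref{e:lip}.

\smallskip\noindent{\bf Step 2:} {\it a barrier.}
Let $\theta(t):=t^{1-\tau}$ with $0<\tau<1$. On $[1,\infty)$ we have $0<-\theta''\le\theta'\le1$, and $|\theta''|$ is decreasing. Near $q_j$, the function $-u_2$ is plurisubharmonic and $du_2\wedge d^cu_2-dd^cu_2\gtrsim\omega'$. Hence, with constants independent of $\tau$,
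$$dd^c\theta(u_2)\le C\omega-c|\theta''(u_2)|\omega'.$$
For $0<\epsilon_1\le1/2$, \eqref{e:lip} and the inequality $u_1\ge u_2$ give
$$dd^c\big(u_1-\epsilon_1\theta(u_1)\big)\le-\omega/2+C\epsilon_1|\theta''(u_2)|\omega'\quad\text{on }\widetilde L.$$
So we can choose $\epsilon_2>0$ and then $\epsilon_1>0$, independent of $\tau$, such that
$$\Psi:=u_1-\epsilon_1\theta(u_1)+\epsilon_2\theta(u_2)$$
is positive and superharmonic on $\widetilde L$.

\smallskip\noindent{\bf Step 3:} {\it localization at one of the $q_j$.}
Let $\beta\le1$ be the upper limit of $g/u_1$ on $\widetilde L$ as $u_1\to\infty$. If $\beta=0$, then $2g-C\le u$ on $L$ for some $C$. By Lemma \ref{L:g}, $g$ would be bounded, hence zero, on $L$. Thus $\beta>0$. Since $\Psi/u_1\to1$ as $u_1\to\infty$, the subharmonic function $g-\beta'\Psi\le u$ is bounded above for each $\beta'>\beta$. By Lemma \ref{L:max} it is non-positive. Letting $\beta'\to\beta$ and $\tau\to0$, we obtain
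$$v:=\epsilon_2^{-1}\big(g/\beta-(1-\epsilon_1)u_1\big)\le u_2\quad\text{on }\widetilde L.$$
The function $v$ is subharmonic, and it is unbounded above by the definition of $\beta$. Now $u_2$ is bounded outside the $B_j$, and $u_2\le-\log\|y\|+C$ in $B_j$. So on some component of some $\widetilde L\cap B_j$, the function $v-C$ is a subharmonic minorant of $-\log\|y\|$ which takes a positive value. By Lemma \ref{L:g} and Proposition \ref{P:NW}, this component lies in $W(q_j)$.

Finally, if there is no positive ratio, $W(q_j)$ is a union of curves, and those not contained in $D$ project to separatrices. So the last assertion follows from Theorem \ref{T:main}.
\end{proof}

In the next result the singularity need not be isolated. Write $\C^n=V_0\oplus V_*$, with $A$ nilpotent on $V_0$ and invertible on $V_*$, and accordingly $z=(z',z'')$. Solving degree by degree, one finds a unique invariant formal graph $z''=\hat h(z')$ tangent to $V_0$. This is the formal center manifold.

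\begin{theorem}\label{T:polar}
Suppose that $A$ is neither invertible nor nilpotent. Then in an adapted ball the set $N$ is pluripolar. So a directed harmonic current which is closed across $E$ and charges no pluripolar set has zero Lelong number at $0$. If $\hat h$ converges, with graph $W_0$, then $N\subset W\cup W_0$ in small adapted balls.
\end{theorem}

\begin{proof}
Fix an integer $p\ge2$, and put $w:=z''-h_p(z')$, where $h_p$ is the part of $\hat h$ of degree less than $p$. Then
\begin{equation}\label{e:center}
Zw=Aw+O(\|z\|\|w\|+\|z\|^p).
\end{equation}
Let $(x_k)$ have slope $0$, so that $\|\gamma_k\|=e^{-(1+o(1))s_k}$ locally uniformly on $\C$. We claim that $\|w\circ\gamma_k\|\le e^{-(j+o(1))s_k}$ locally uniformly, for $1\le j\le p$. This is clear for $j=1$. Assume it for some $j<p$. Choose $\tau$ of modulus one such that $\tau A|_{V_*}$ has no purely imaginary eigenvalue. Integrate \eqref{e:center} along the segment $\zeta+[-R,R]\tau$, starting from its first end for the stable part and from its second end for the unstable part. This gives
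$$\|w(\gamma_k(\zeta))\|\lesssim e^{-cRs_k}+e^{-(j+1+o(1))s_k},$$
with $c$ independent of $R$. Taking $R$ large proves the claim.

Let $Q$ be holomorphic near $\overline\B$, with $\sup_\B|Q|=1$ and $Q(z',\hat h(z'))=O(\|z'\|^p)$. Then $|Q|\lesssim\|w\|+\|z\|^p$ near $0$. Let $f\not\equiv0$ be a product of one component of each $w_\ell$, normalized so that $|f|\le1$. The claim and Lemmas \ref{L:flat} and \ref{L:transfer} give
\begin{equation}\label{e:BW}
|fQ|\le e^{-(p-1)g}.
\end{equation}
If $\hat h$ converges, take for $Q$ a multiple of a component of $z''-\hat h(z')$, and let $p\to\infty$. This gives $N\subset W\cup W_0$.

In general $\dim V_0\le n-1$, so the condition on $Q$ consists of at most $p^{n-1}$ linear equations. Counting dimensions, for large $j$ we find such a polynomial $Q_j$ of degree at most $j^{n-1}$, with $p=\lfloor cj^n\rfloor$. The plurisubharmonic functions $\psi_j:=j^{1-n}\log|Q_j|$ satisfy $\sup_\B\psi_j=0$ and $\psi_j\le\log^+\|z\|$ on $\C^n$. So they are bounded in $L^1(\B)$, and $\psi:=\sum j^{-2}\psi_j$ is plurisubharmonic on $\B$ and not identically $-\infty$. At each point of $N\setminus\{f=0\}$, \eqref{e:BW} gives $\psi_j\le-cjg+O(1)$. Hence $\psi+\log|f|=-\infty$ on $N$.
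\end{proof}

Call a \emph{multivalued separatrix} a holomorphic map $\gamma$ from $\Hp$ to a leaf such that $\|\gamma(t)\|\lesssim e^{-a\Re t}$ for some $a>0$. Every separatrix gives one. So does every leaf in $W$: substitute $\zeta=t+(d/a)\log(1+t)+C$ in \eqref{e:PD}, with $C$ large. Thus in Theorems \ref{T:nd} and \ref{T:res}, each leaf of $N$ contains a multivalued separatrix. This does not hold for all singularities.

\begin{proposition}\label{P:ex}
The vector field
$$Z=z_1^2\frac{\partial}{\partial z_1}+(z_1z_2+z_2^2)\frac{\partial}{\partial z_2}+\Big(z_1z_3+z_3^2+\frac54z_2^2\Big)\frac{\partial}{\partial z_3}$$
vanishes only at $0\in\C^3$. It has a leaf which contains no multivalued separatrix, but which carries near $0$ a directed positive $dd^c$-closed current with positive Lelong number at $0$.
\end{proposition}

\begin{proof}
The first assertion is clear. On $\Hp$, the meromorphic function $y:=(\frac12+\cot\log\zeta)/\zeta$ solves $y'=-y^2-\frac54\zeta^{-2}$. Its poles are the points $e^{k\pi}$, $k\in\mathbb Z$. So the curve
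$$\Gamma(\zeta):=e^{-\zeta}\big(1,\,1/\zeta,\,y(\zeta)\big)$$
is an integral curve of $-Z/z_1$. The functions $\sin\log\zeta$ and $\cos\log\zeta$ are bounded on $\Hp$. Hence for large $C$,
$$u\circ\Gamma\ge v:=\Re\zeta+\log\Big|\frac{\zeta\sin\log\zeta}{1+\zeta}\Big|-C ,$$
and $v\le0$ on $\partial\Hp$. Moreover, $v(e^{k\pi+\pi/2})>0$ for large $k$. By Lemma \ref{L:test}, $\Gamma$ maps an open set into a leaf $L\subset N$. By Theorem \ref{T:main}, $L$ carries the required current.

The planes $z_1=0$ and $z_2=0$ are invariant, so $\zeta:=z_1/z_2$ is holomorphic on $L$. By analytic continuation $z_1=e^{-\zeta}$ on $L$, hence $\zeta(L)\subset\Hp$. In the same way $z=\Gamma(\zeta)$ on $L$, so $\zeta$ omits the values $e^{k\pi}$. Suppose that $\gamma:\Hp\to L$ is a multivalued separatrix. Then $f:=\zeta\circ\gamma$ maps $\Hp$ to itself, and $\Re f(t)\ge a\Re t-C$. By the Julia--Wolff--Carath\'eodory theorem, $f(t)/t$ tends to a finite real limit $a'\ge a$ as $t\to\infty$ in the sector $|\arg t|\le\pi/4$. By Rouch\'e's theorem, $f$ takes all large real values. This is a contradiction.
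\end{proof}

\begin{remark}
We end with the limits of these results and two questions.

1) Closedness across $E$ cannot be dropped from Theorem \ref{T:main}. Take $Z=z_1\partial/\partial z_1+z_2\partial/\partial z_2$ in $\C^3$ and
$$T=\sum_{j\ge1}j^{-2}\log(1/|z_1|)\,[z_2=0,\ z_3=e^{-j^3}].$$
The function $u$ is bounded on each of these leaves, so $T$ gives no mass to $N$. But $\Le(T,0,2e^{-j^3})\gtrsim j$. At a non-degenerate singularity, a current with no mass on $N$ is automatically closed, by Proposition \ref{P:flux}. Is this true at every isolated singularity?

2) Theorem \ref{T:main} holds for all singularities, but we have determined $N$ explicitly only in the cases of Theorems \ref{T:nd} and \ref{T:res}. Which leaves outside $W$ can belong to $N$ when the formal center manifold diverges?
\end{remark}

\small
\begin{thebibliography}{99}

\bibitem{B} Bacher, F. Poincar\'e metric of holomorphic foliations with non-degenerate singularities. arXiv:2206.08431.

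\bibitem{CS} Carrillo, S. A.; Sanz, F. Briot--Bouquet's theorem in high dimension. {\it Publ. Mat.} (2014), extra volume, 135--152.

\bibitem{C1} Chen, Z. Directed harmonic currents near non-hyperbolic linearizable singularities. {\it Ergodic Theory Dynam. Systems} {\bf 43} (2023). arXiv:2011.05909.

\bibitem{C2} Chen, Z. Answers to three problems in Dinh--Sibony's list on holomorphic foliation theory. arXiv:2610.00228.

\bibitem{DNS} Dinh, T.-C.; Nguy\^en, V.-A.; Sibony, N. Heat equation and ergodic theorems for Riemann surface laminations. {\it Math. Ann.} {\bf 354} (2012), 331--376.

\bibitem{DW} Dinh, T.-C.; Wu, H. Harmonic currents directed by foliations by Riemann surfaces. {\it Proc. Amer. Math. Soc.} {\bf 149} (2021). arXiv:2010.03796.

\bibitem{FS08} Forn\ae ss, J. E.; Sibony, N. Riemann surface laminations with singularities. {\it J. Geom. Anal.} {\bf 18} (2008), 400--442.

\bibitem{FS10} Forn\ae ss, J. E.; Sibony, N. Unique ergodicity of harmonic currents on singular foliations of $\mathbb P^2$. {\it Geom. Funct. Anal.} {\bf 19} (2010), 1334--1377.

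\bibitem{IY} Ilyashenko, Yu.; Yakovenko, S. {\it Lectures on analytic differential equations.} Grad. Stud. Math. {\bf 86}, Amer. Math. Soc., 2008.

\bibitem{N1} Nguy\^en, V.-A. Directed harmonic currents near hyperbolic singularities. {\it Ergodic Theory Dynam. Systems} {\bf 38} (2018). arXiv:1411.6421.

\bibitem{N2} Nguy\^en, V.-A. Singular holomorphic foliations by curves. III: Zero Lelong numbers. arXiv:2009.06566.

\bibitem{R} Rudin, W. A generalization of a theorem of Frostman. {\it Math. Scand.} {\bf 21} (1967), 136--143.

\bibitem{S} Skoda, H. Prolongement des courants, positifs, ferm\'es de masse finie. {\it Invent. Math.} {\bf 66} (1982), 361--376.

\end{thebibliography}
\end{document}
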